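\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ar}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\both}{\mathrlap{\top}\bot}
\newcommand{\inj}{\rightarrowtail}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Nen}{\mathrm{Nen}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Path}{Path}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
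\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{Grayson's conjecture and combinatorial multi-relative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grayson conjectured that the relative $K$-theory of an exact functor $F$ is modelled by a certain pair of categories of binary and ordinary complexes. Turner proved that the presentation of the relative $K$-groups predicted by this conjecture is correct. We prove the conjecture itself for $K$-theory spaces, and show that for spectra the only obstruction is the cokernel of $K_0F$. The proof gives a smaller model, which has no weak equivalences and can be iterated. We deduce presentations, with generators of bounded size, for the multi-relative $K$-groups of every cube of exact categories in all degrees $n\geq 0$.
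\end{abstract}

\section*{Introduction}

An exact functor $F:\M\to\N$ induces a map of $K$-theory spaces. How far this map is from being an equivalence is recorded by
\[ K[F]:=\hofib(K\M\to K\N), \qquad K_n[F]:=\pi_nK[F]. \]
More generally, a commutative $r$-cube $\X$ of exact categories gives a cube of spaces, whose total homotopy fiber we denote by $K[\X]$. The groups $K_n[\X]:=\pi_nK[\X]$ are the multi-relative $K$-groups of $\X$. The case $r=2$ arises, for instance, when one measures the failure of excision for a square of rings.

Generators and relations are known for $r\leq 1$. For a single exact category, Nenashev \cite{Nen98} described $K_1$ by binary short exact sequences, and Grayson \cite{Gra12} described every $K_n$ by binary multicomplexes. The size of these generators was bounded by Kasprowski and Winges \cite{KW20}. The corresponding relations were found by Kasprowski, K\"ock and Winges \cite{KKW20} for $n=1$ and by K\"ock \cite{Koc26} for all $n$. When $\N$ is split exact and $F$ is cofinal, $K_0[F]$ has a classical description going back to Heller; see \cite[Theorem~1.5]{Iwa17}.

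For an arbitrary $F$, Grayson \cite{Gra16} constructed a pair $\Omega[F]$ of exact categories with weak equivalences, as well as groups $K_n^{\Gr}[F]$ given by generators and relations. His Conjecture~1.6 says that a certain square with corner $K\Omega[F]$ is a homotopy pullback, so that $K\Omega[F]\simeq K[F]$. Turner \cite[Theorem~4.3]{Tur25} proved one consequence of it, the isomorphism
\[ K_n^{\Gr}[F]\cong K_n[F], \]
which K\"ock and Turner \cite{KT26} have since used to construct exterior power operations. Turner also verified the conjecture on $\pi_0$ \cite[Proposition~4.4]{Tur25}, and pointed out that $\pi_nK\Omega[F]$ had not been identified for $n>0$. As far as we know, the conjecture has remained open.

We strengthen Turner's theorem in three ways.
\begin{enumerate}
\item We prove Grayson's conjecture for spaces, which is the form stated in \cite{Tur25}. For spectra, we show that it holds exactly when $K_0\M\to K_0\N$ is surjective. We also show that the complexes over $\M$ in Grayson's construction can be replaced by single objects, after which the weak equivalences can be dropped (Theorem~\ref{thm:main}).
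\item We give generators and relations for $K_n[\X]$ for all $r,n\geq 0$ (Theorem~\ref{thm:cubes}).
\item We show that diagrams with at most $5^r3^n$ nonzero objects suffice as generators, and we determine the relations between them (Theorems~\ref{thm:short} and~\ref{thm:shortcubes}). For example, $K_0[F]$ is generated by pairs of short exact sequences
\[ A\oplus FM\inj B\sur C,\qquad A\oplus FM'\inj B\sur C. \]
\end{enumerate}

Several ingredients are due to Grayson. The combination of Waldhausen's theorems with cofinality and a lemma on Euler characteristics comes from the absolute case \cite[Sections~4 and~5]{Gra12}. We also use, in dual form, his observation that a pair of unrelated chain maps between binary complexes has a binary mapping cone \cite[proof of Lemma~6.3]{Gra16}. The new step is to apply these tools to the category of all triples $(M,N,u)$, where $u$ need not be a quasi-isomorphism, and to localise it at the maps that induce quasi-isomorphisms on the cone of $u$.

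Section~1 contains the definitions and the standard theorems we need. The conjecture is proved in Section~2. Section~3 gives the relative version of Nenashev's presentation, and Section~4 treats higher groups and cubes.

\section{Constructions of relative \texorpdfstring{$K$}{K}-theory}

Exact categories are small and have a chosen zero object, which exact functors preserve. Complexes are bounded and $\mathbb Z$-graded. A complex is \emph{acyclic} if it is spliced together from short exact sequences, and a \emph{quasi-isomorphism} is a chain map with acyclic cone. We use elements as shorthand for matrices of morphisms. Thus the cone of $u:Y\to N$ is
\[ \Cone(u)_j=N_j\oplus Y_{j-1},\qquad d(n,y)=(dn+uy,-dy). \]

We keep the standing hypothesis of \cite{Gra16} that exact categories support long exact sequences. We use it in the form that every split epimorphism has a kernel. (This is forced as soon as contractible complexes are acyclic: if $rs=1$, consider the complex with differentials $s$, $1-sr$, $r$.) Such a category embeds in an abelian category as a full exact subcategory closed under extensions and kernels of epimorphisms \cite[Theorem~A.1]{Buh10}, so acyclicity can be tested by homology. In particular, if two terms of a short exact sequence of complexes are acyclic, then so is the third. Adjoining the missing kernels to an arbitrary exact category does not change its $K$-theory.

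A class $w$ of \emph{weak equivalences} in an exact category $\T$ will always contain the isomorphisms and satisfy two-out-of-three, both for composites and for the three components of a map of short exact sequences. These conditions are self-dual, and they imply Waldhausen's gluing, saturation and extension axioms. The basic examples are the isomorphisms $i$ and the quasi-isomorphisms $q$. We write $\T^w$ for the full subcategory of objects weakly equivalent to $0$, $\bK w\T$ for the connective $K$-theory spectrum, and $Kw\T=\Omega\lvert wS_\bullet\T\rvert$ for its underlying space. If no class is named, $i$ is meant. Square brackets around a functor denote the homotopy fiber of the induced map.

\begin{theorem}\label{thm:tools}
The following results are standard.
\begin{enumerate}
\item[(a)] \emph{Additivity} \cite[1.3.2, 1.4.2]{Wal85}. For a short exact sequence $f'\inj f\sur f''$ of exact functors preserving weak equivalences, $\bK f\simeq\bK f'+\bK f''$.
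\item[(b)] \emph{Gillet--Waldhausen} \cite[1.11.7]{TT90}. The inclusion of $\N$ in degree $0$ into its category of complexes $C\N$ induces an equivalence $\bK\N\to\bK qC\N$.
\end{enumerate}
Suppose now that $w\T$ has a cylinder functor satisfying the cylinder axiom.
\begin{enumerate}
\item[(c)] \emph{Fibration} \cite[1.6.4]{Wal85}. If $v\subset w$ is a class of weak equivalences that is also preserved by the cylinder functor, then $\bK v\T^w\to\bK v\T\to\bK w\T$ is a fiber sequence. The nullhomotopy comes from $\bK w\T^w\simeq *$.
\item[(d)] \emph{Approximation} \cite[1.6.7]{Wal85}. Let $c:w\T\to w'\Y$ be an exact functor that preserves and reflects weak equivalences. Suppose every map $cX\to Y$ is the composite of $c(\xi)$, for some admissible monomorphism $\xi:X\inj X'$, and a weak equivalence $cX'\to Y$. Then $\bK c$ is an equivalence.
\item[(e)] \emph{Cofinality} \cite[1.10.1]{TT90}. Let $K_0w\T\to Q$ be a surjective homomorphism, and let $\T'$ consist of the objects whose classes lie in its kernel. Then the cofiber of $\bK w\T'\to\bK w\T$ is the Eilenberg--Mac\,Lane spectrum $HQ$.
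\end{enumerate}
\end{theorem}

Since $\bK w\T$ is naturally equivalent to $\bK w\T^{\mathrm{op}}$, we may also use (c) and (d) with all arrows reversed.

A \emph{binary complex} $N$ is a bounded graded object with two differentials $d_\top$ and $d_\bot$. A morphism of binary complexes is a single graded map commuting with both. They form an exact category $B\N$, and $B^q\N$ is the subcategory on which both differentials are acyclic. Likewise, $C^q\N$ is the category of acyclic complexes. We write $Y=(Y_\top,Y_\bot)$ for an object of $C\N^2:=(C\N)^2$, and $\both:B\N\to C\N^2$ for the forgetful functor. For pairs as well as for binary complexes, $\bot$ takes the bottom part and $\Delta$ repeats the same data at top and bottom.

The following is Grayson's construction, with a more general source category.

\begin{definition}
Let $G:\A\to C\N$ be an exact functor. The objects of $B(G)$ are the triples $(A,N,u)$, where $A\in\A^2$, $N\in B\N$, and $u:GA\to\both N$ is a quasi-isomorphism in $C\N^2$. A morphism consists of a map in $\A^2$ and a map in $B\N$ that are compatible with the maps $u$. Short exact sequences are defined componentwise. The category $C(G)$ is defined in the same way, with $A\in\A$ and $N\in C\N$.
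\end{definition}

There are exact functors $\Delta:C(G)\to B(G)$ and $\bot:B(G)\to C(G)$ with $\bot\Delta=1$. Objects in the image of $\Delta$ are called \emph{diagonal}. An exact functor $F:\M\to\N$ gives two examples.
\begin{itemize}
\item Taking $G$ to be $C\M\to C\N$ gives Grayson's categories $B[F]$ and $C[F]$. His class $p$ consists of the morphisms that are quasi-isomorphisms on the first component and isomorphisms on the second.
\item Taking $G$ to be $\M\to\N\subset C\N$ gives full subcategories $B_0[F]\subset B[F]$ and $C_0[F]\subset C[F]$. On these, $p$ reduces to $i$.
\end{itemize}
We put
\begin{align*}
K_0^{\Gr}[F]&:=\coker\bigl(\Delta:K_0pC[F]\to K_0pB[F]\bigr),\\
K_0^{\ob}[F]&:=\coker\bigl(\Delta:K_0C_0[F]\to K_0B_0[F]\bigr).
\end{align*}
The square in \cite[Conjecture~1.6]{Gra16}, in the notation of \cite{Tur25}, is
\begin{equation}\label{eq:Grayson}
\begin{tikzcd}
K\Omega[F]:=K[pB[F]\xrightarrow{\bot}pC[F]] \arrow[r]\arrow[d] & K[B\N\xrightarrow{\bot}C\N]\arrow[d]\\
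K[qC\M^2\xrightarrow{\bot}qC\M]\arrow[r,"F"] & K[qC\N^2\xrightarrow{\bot}qC\N].
\end{tikzcd}
\end{equation}
It commutes up to the homotopy given by the natural weak equivalence $u$. Replacing $K$ by $\bK$ gives a square of spectra. There the fibers of $\bot$ agree with the cofibers of $\Delta$ used by Grayson, because $\bot\Delta=1$.

The upper right corner of \eqref{eq:Grayson} is contractible. Indeed, additivity applied to the filtration by degree identifies both $\bK B\N$ and $\bK C\N$ with the $K$-theory of graded objects \cite[proof of Theorem~4.3]{Gra12}. By Theorem~\ref{thm:tools}(b), the functors $M\mapsto(M,0)$ identify the bottom row with $K\M\to K\N$. Writing $\mathrm{hoPB}$ for the homotopy pullback of these three corners, we obtain a natural equivalence $K[F]\to\mathrm{hoPB}$.

Finally, consider a square of spectra with a given commuting homotopy. We define its \emph{defect} to be the cofiber of the map from its initial corner to the homotopy pullback of the other three. For a strictly commutative square, this is also the fiber of the induced map between the cofibers of the two rows.

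\section{Grayson's square is a homotopy pullback}

\begin{theorem}\label{thm:main}
Let $F:\M\to\N$ be an exact functor, and let $Q$ be the cokernel of $K_0\M\to K_0\N$.
\begin{enumerate}
\item[(a)] The square of spaces \eqref{eq:Grayson} is a homotopy pullback. The corresponding square of spectra has defect $\Sigma^{-1}HQ$, so it is a homotopy pullback if and only if $Q=0$.
\item[(b)] The maps $\bK B_0[F]\to\bK pB[F]$ and $\bK C_0[F]\to\bK pC[F]$ are equivalences. In particular, $K_0^{\ob}[F]\cong K_0^{\Gr}[F]$.
\end{enumerate}
Hence there are homotopy equivalences
\begin{equation}\label{eq:zigzag}
K[B_0[F]\xrightarrow{\bot}C_0[F]]\xrightarrow{\ \simeq\ }K\Omega[F]\xrightarrow{\ \simeq\ }\mathrm{hoPB}\xleftarrow{\ \simeq\ }K[F],
\end{equation}
which are strictly natural for commutative squares of exact functors.
\end{theorem}

Together with \cite[Theorem~4.3]{Tur25}, this gives the isomorphisms $K_n^{\Gr}[F]\cong\pi_nK\Omega[F]$ asked for in that paper. We first derive the theorem from the next proposition, whose proof takes up the rest of the section. We write $\chi(Y)=\sum_j(-1)^j[Y_j]$ for the Euler characteristic.

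\begin{proposition}\label{prop:key}
Let $G:\A\to C\N$ be exact, and let $Q$ be the cokernel of $\chi G:K_0\A\to K_0\N$. Consider the squares
\begin{equation}\label{eq:two}
\begin{tikzcd}
\bK B(G)\arrow[r]\arrow[d]&\bK B\N\arrow[d,"\both"] & \bK C(G)\arrow[r]\arrow[d]&\bK C\N\arrow[d]\\
\bK\A^2\arrow[r,"G"]&\bK qC\N^2 & \bK\A\arrow[r,"G"]&\bK qC\N
\end{tikzcd}
\end{equation}
with the homotopies given by $u$. The first has defect $\Sigma^{-1}HQ$, and the second is a homotopy pullback.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that the commutative square
\begin{equation}\label{eq:ip}
\begin{tikzcd}
\bK iB[F]\arrow[r]\arrow[d]&\bK pB[F]\arrow[d]\\
\bK iC\M^2\arrow[r]&\bK qC\M^2
\end{tikzcd}
\end{equation}
is a homotopy pullback. Let $q$ be the class of morphisms of $B[F]$ that are quasi-isomorphisms on both components. The componentwise mapping cylinder preserves $i$, $p$ and $q$, and it satisfies the cylinder axiom for $q$. Map \eqref{eq:ip} to the square in which all four classes are replaced by $q$. The latter square is a homotopy pullback, since its horizontal maps are identities. By the fibration theorem, it therefore suffices to prove the claim with $B[F]^q$ and $C^q\M^2$ in place of $B[F]$ and $C\M^2$.

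In $B[F]^q$ there is a natural short exact sequence
\[ (0,N,0)\inj(M,N,u)\sur(M,0,0). \]
By additivity, the forgetful functors induce equivalences
\[ \bK iB[F]^q\simeq\bK iC^q\M^2\times\bK B^q\N,\qquad \bK pB[F]^q\simeq\bK qC^q\M^2\times\bK B^q\N. \]
The map between the vertical fibers is then the identity of $\bK B^q\N$, which proves the claim. The same argument applies to $C[F]$.

Now consider the squares
\begin{equation}\label{eq:twop}
\begin{tikzcd}[column sep=small]
\bK pB[F]\arrow[r]\arrow[d]&\bK B\N\arrow[d] & \bK pC[F]\arrow[r]\arrow[d]&\bK C\N\arrow[d]\\
\bK qC\M^2\arrow[r]&\bK qC\N^2 & \bK qC\M\arrow[r]&\bK qC\N.
\end{tikzcd}
\end{equation}
Pasting \eqref{eq:ip} and its analogue for $C[F]$ onto their left sides gives the squares \eqref{eq:two} for $G:C\M\to C\N$. Pasting with a homotopy pullback does not change the defect. By Proposition~\ref{prop:key}, the defects of the squares \eqref{eq:twop} are therefore $\Sigma^{-1}HQ$ and $0$. The spectrum version of \eqref{eq:Grayson} is the fiber of the map $\bot$ from the first of these squares to the second, so its defect is $\Sigma^{-1}HQ$. Its map to the homotopy pullback is thus bijective on $\pi_n$ for all $n\geq0$. This proves (a).

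For (b), take $G:\M\to C\N$. The inclusions map the squares \eqref{eq:two} to the squares \eqref{eq:twop}, compatibly with the homotopies. By Theorem~\ref{thm:tools}(b), they induce equivalences of the homotopy pullbacks. In all four squares, the initial corner is connective and maps to the homotopy pullback bijectively on $\pi_n$ for $n\geq 0$. Hence the maps of initial corners are equivalences.

Finally, \eqref{eq:zigzag} is natural because its maps are induced by inclusions, forgetful functors and the transformation $u$.
\end{proof}

The proof of Proposition~\ref{prop:key} needs two ways of producing binary complexes. The first is the path complex of a chain map $f:Z\to N$:
\[ \Path(f)_j=Z_j\oplus N_j\oplus N_{j+1},\qquad d(z,n,m)=(dz,\;dn,\;fz-n-dm). \]
It gives a factorisation $f=\rho\iota$, where
\[ \iota:Z\to\Path(f),\ z\mapsto(z,fz,0),\qquad \rho:\Path(f)\to N,\ (z,n,m)\mapsto n. \]
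The map $\iota$ is a quasi-isomorphism, since it is a section of the projection to $Z$, whose kernel $\Path(0\to N)$ is contractible.

Neither the graded object $\Path(f)$ nor the graded map $\rho$ depends on $f$ or on the differentials. Suppose then that $Z$ and $N$ are binary complexes and that $f:\both Z\to\both N$ is \emph{any} map in $C\N^2$, possibly with $f_\top\neq f_\bot$. It follows that $\Path(f)$ is a binary complex and that $\rho$ is an admissible epimorphism in $B\N$. The map $\iota$ is in general only a map in $C\N^2$.

The second construction is contained in the proof of \cite[Lemma~5.4]{Gra12}. For $Y\in C\N^2$, put $\delta(Y):=\chi(Y_\top)-\chi(Y_\bot)\in K_0\N$.

\begin{lemma}\label{lem:balance}
If $\delta(Y)=0$, there is an acyclic $E\in C\N^2$ such that $Y\oplus E$ is isomorphic to $\both Z$ for a binary complex $Z$.
\end{lemma}

\begin{proof}
Call two bounded graded objects equivalent if they become isomorphic after adding to each the graded object of some acyclic complex. The classes $\langle U\rangle$ form a commutative monoid $\Lambda$ under direct sum. The acyclic complexes $V\xrightarrow{1}V$ show that $\Lambda$ is a group and that $\langle U\rangle=\sum_j(-1)^j\langle U_j\rangle$, where each $U_j$ is placed in degree $0$. A short exact sequence is an acyclic complex, so $V\mapsto\langle V\rangle$ defines a homomorphism $K_0\N\to\Lambda$. It sends $\chi(U)$ to $\langle U\rangle$. Thus $\langle Y_\top\rangle=\langle Y_\bot\rangle$, and there is a graded isomorphism $Y_\top\oplus E_\top\cong Y_\bot\oplus E_\bot$ with $E$ acyclic. Transport the bottom differential along it.
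\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\T$ be defined like $B(G)$, except that $u:GA\to\both N$ may be any map in $C\N^2$. This is an exact category with componentwise short exact sequences. Consider the exact functor
\[ c:\T\to C\N^2,\qquad (A,N,u)\mapsto\Cone(u), \]
and put $w:=c^{-1}(q)$. Then $\T^w=B(G)$.

\emph{Step 1: a cylinder functor on $\T^{\mathrm{op}}$.}
For $X=(A,N,u)$, let $\bar A=A_\top\oplus A_\bot$, and let $e:\Delta\bar A\sur A$ be the pair of projections. Then $u\circ Ge$ is a map $\both\Delta G\bar A\to\both N$. Put
\[ PX:=(\Delta\bar A,\ \Path(u\circ Ge),\ \iota),\qquad \pi:=(e,\rho):PX\sur X. \]
This defines an exact functor $P:\T\to\T^w$ and a natural admissible epimorphism $\pi$. To a morphism $\xi:X\to X'$ we assign the diagram
\[ X\xrightarrow{\ x\mapsto(x,0)\ }X\oplus PX'\xrightarrow{\ (x,z)\mapsto(x,\ \xi x+\pi z)\ }X\oplus X'. \]
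The second map is an admissible epimorphism. Its source, target and kernel are exact functors of $\xi$ which preserve both $i$ and $w$. For $X'=0$ the middle term is $X$, with the usual convention $X\oplus0=X$. These are the axioms for a cylinder functor on $\T^{\mathrm{op}}$. The first map lies in $w$ because $PX'\in\T^w$, and this is the cylinder axiom. Theorem~\ref{thm:tools}(c) now gives a fiber sequence
\begin{equation}\label{eq:fib}
\bK B(G)\to\bK\T\to\bK w\T.
\end{equation}

\emph{Step 2: the fiber of $c:\bK w\T\to\bK qC\N^2$ is $\Sigma^{-1}HQ$.}
Let $\Y\subset C\N^2$ consist of the pairs $Y$ for which $\delta(Y)$ vanishes in $Q$. Since $\delta(\both N)=0$, we have $\delta(c(A,N,u))=-\delta(GA)$, so $c$ takes values in $\Y$. By cofinality, it suffices to show that $\bK w\T\to\bK q\Y$ is an equivalence. We use the dual of the approximation theorem. By definition, $c$ reflects weak equivalences. Given $X=(A,N,u)$ in $\T$ and $\phi:Y\to cX$ in $\Y$, we must find an admissible epimorphism $\xi:X'\sur X$ and a quasi-isomorphism $\psi:Y\to cX'$ with $c(\xi)\psi=\phi$.

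Write $\phi=(g,h)$, with components $g:Y_j\to(\both N)_j$ and $h:Y_j\to(GA)_{j-1}$. That $\phi$ is a chain map means
\begin{equation}\label{eq:gh}
gd=dg+uh,\qquad hd=-dh.
\end{equation}
Every element in the image of $\chi G$ has the form $\delta(GA')$ with $A'\in\A^2$. As $Y\in\Y$, we can therefore choose $A'$ with $\delta(Y)+\delta(GA)+\delta(GA')=0$. For an acyclic $E\in C\N^2$, define
\[ Z_j=Y_j\oplus(GA)_j\oplus(GA')_j\oplus E_j,\qquad d(y,a,a',t)=(dy,\ da-hy,\ da',\ dt). \]
By \eqref{eq:gh}, $Z$ is an object of $C\N^2$, and
\[ f:Z\to\both N,\qquad f(y,a,a',t)=gy+ua, \]
is a chain map. We have $\delta(Z)=0$. By Lemma~\ref{lem:balance}, we can choose $E$ so that $Z$ is isomorphic to the pair underlying a binary complex. Fixing such an isomorphism makes $\Path(f)$ a binary complex.

Let $k:G(A\oplus A')\to Z$ be the inclusion, and let $\mathrm{pr}:A\oplus A'\to A$ be the projection. Then $\rho\iota k=fk=u\circ G(\mathrm{pr})$, so we have an admissible epimorphism in $\T$:
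\[ \xi:=(\mathrm{pr},\rho):\ X':=(A\oplus A',\ \Path(f),\ \iota k)\ \sur\ X. \]
Define
\[ \psi_0:Y\to\Cone(k),\qquad y\mapsto\bigl((y,0,0,0),(hy,0)\bigr). \]
This is a chain map, since
\[ d\psi_0(y)=\bigl((dy,-hy+hy,0,0),(-dhy,0)\bigr)=\psi_0(dy). \]
Its composite with the quasi-isomorphism $\Cone(k)\to\coker(k)=Y\oplus E$ is the inclusion of $Y$. Hence $\psi_0$ is a quasi-isomorphism. Let $\psi$ be the composite of $\psi_0$ with the quasi-isomorphism $\Cone(k)\to\Cone(\iota k)=cX'$ induced by $\iota$. Then
\[ c(\xi)\psi(y)=\bigl(f(y,0,0,0),\,hy\bigr)=(gy,hy)=\phi(y), \]
as required.

\emph{Step 3: the defect.}
Put $\bZ:=\bK qC\N^2$. Let $\Ar$ be the category of arrows of $C\N^2$, with the componentwise quasi-isomorphisms $q$ as weak equivalences. Let $\Ar'\subset\Ar$ be the full subcategory whose objects are the quasi-isomorphisms. Sending $(A,N,u)$ to the arrow $u$ gives a strictly commutative diagram
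\begin{equation}\label{eq:three}
\begin{tikzcd}
\bK B(G)\arrow[r]\arrow[d]&\bK\T\arrow[d]\\
\bK q\Ar'\arrow[r]\arrow[d,"\Cone"']&\bK q\Ar\arrow[d,"\Cone"]\\
\bK qC^q\N^2\arrow[r]&\bZ.
\end{tikzcd}
\end{equation}
Apply additivity to $(0,N,0)\inj(A,N,u)\sur(A,0,0)$ and to the analogous sequence in $\Ar$. This shows that the forgetful functors induce equivalences
\[ \bK\T\to\bK\A^2\times\bK B\N,\qquad \bK q\Ar\to\bZ\times\bZ. \]
The source functor induces an equivalence $\bK q\Ar'\to\bZ$, with homotopy inverse given by $Y\mapsto1_Y$. Hence the tautological weak equivalence from source to target defines an equivalence $\bK q\Ar'\to\bZ^{[0,1]}$ over $\bZ\times\bZ$. These three equivalences identify the upper square of \eqref{eq:three} with
\[
\begin{tikzcd}
\bK B(G)\arrow[r]\arrow[d,"u"']&\bK\A^2\times\bK B\N\arrow[d,"G\times\both"]\\
\bZ^{[0,1]}\arrow[r]&\bZ\times\bZ.
\end{tikzcd}
\]
By the definition of a homotopy pullback, this has the same defect as the first square of \eqref{eq:two}.

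In the lower square of \eqref{eq:three}, the corner $\bK qC^q\N^2$ is contractible. On homotopy groups, the top map of that square is the diagonal, and the right map is $(x,y)\mapsto y-x$ by additivity. So the lower square is a homotopy pullback, and the defect we want is that of the outer rectangle. By \eqref{eq:fib}, the map between the cofibers of its rows is $c:\bK w\T\to\bZ$. Step~2 shows that the defect is $\Sigma^{-1}HQ$.

For the second square of \eqref{eq:two}, repeat the argument with $\A$, $C\N$, $C\N$ in place of $\A^2$, $B\N$, $C\N^2$. In Step~1, take $PX=(A,\Path(u),\iota)$. In Step~2 no binary structure has to be arranged, so we take $\Y=C\N$, $A'=0$ and $E=0$. Then $\bK w\T\to\bK qC\N$ is an equivalence, and Step~3 gives defect $0$.
\end{proof}

\section{A relative version of Nenashev's presentation}

A \emph{binary short exact sequence} consists of two short exact sequences on the same three objects. Nenashev's group $K_1^{\Nen}\N$ is generated by these, with two kinds of relations. Diagonal sequences vanish, and
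\begin{equation}\label{eq:Nen}
[r_1]-[r_2]+[r_3]=[c_1]-[c_2]+[c_3]
\end{equation}
for each $3\times3$ diagram whose rows $r_j$ and columns $c_j$ are binary short exact sequences and whose top and bottom parts each commute. Grayson's group is
\[ K_1^{\Gr}\N=\coker(\Delta:K_0C^q\N\to K_0B^q\N). \]
Placing a sequence in degrees $2,1,0$ gives an isomorphism $K_1^{\Nen}\N\to K_1^{\Gr}\N$; see \cite{KW20} or \cite[Corollary~4.2]{KKW20}. Those papers use complexes in nonnegative degrees, which gives the same group by \cite[Proposition~1.4]{HKT17}.

Let $S[F]\subset B_0[F]$ be the full subcategory of triples $(M,N,u)$ with $N$ supported in degrees $1,0,-1$. Writing out $\Cone(u)$, we see that such a triple is just a pair of short exact sequences
\[ N_1\oplus FM_\top\inj N_0\sur N_{-1},\qquad N_1\oplus FM_\bot\inj N_0\sur N_{-1}. \]
Binary short exact sequences in $\N$ are the objects with $M=0$.

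\begin{definition}
The group $K_0^{\Nen}[F]$ is the quotient of $K_0S[F]$ by the following relations:
\begin{enumerate}
\item[(R1)] $[X]=0$ if $X$ is diagonal;
\item[(R2)] $[M,N,u]=[0,\Cone(u),0]$ if $M_\top=M_\bot$;
\item[(R3)] the relations \eqref{eq:Nen} between objects with $M=0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:short}
The inclusion $S[F]\subset B_0[F]$ induces an isomorphism
\[ K_0^{\Nen}[F]\to K_0^{\ob}[F]\cong K_0[F]. \]
\end{theorem}

\begin{proof}
We first check that the relations hold in $K_0^{\ob}[F]$. The arguments are variants of those for \cite[Lemmas~6.1 and~6.3]{Gra16}. For any binary complex $L$, the filtration of $L$ by degree induces a filtration of $\Path(0\to L)$ with diagonal acyclic quotients. So $\Path(0\to L)$ vanishes in $K_1^{\Gr}\N$. The kernel $L^-$ of $\rho:\Path(0\to L)\sur L$ is $L$ shifted down by one degree, and thus $[L^-]=-[L]$ when $L$ is acyclic. Placing sequences in degrees $1,0,-1$ therefore also gives an isomorphism $K_1^{\Nen}\N\to K_1^{\Gr}\N$. In particular, (R3) holds. Relation (R1) holds by definition.

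For (R2), let $X=(\Delta V,N,u)$ with $V\in\M$, and put $X'=(\Delta V,\Path(u),\iota)$. The two projections of $\Path(u)$ give short exact sequences in $B_0[F]$:
\begin{gather*}
(0,\Path(0\to N),0)\inj X'\sur\Delta(V,FV,1),\\
(0,\ker\rho,0)\inj X'\sur X.
\end{gather*}
The first shows that $[X']=0$. The map $(z,0,m)\mapsto(m,-z)$ is an isomorphism $\ker\rho\to\Cone(u)^-$, so the second gives (R2).

We obtain a commutative diagram
\[
\begin{tikzcd}[column sep=small]
K_1^{\Nen}\M\arrow[r]\arrow[d,"\cong"]&K_1^{\Nen}\N\arrow[r,"\alpha"]\arrow[d,"\cong"]&K_0^{\Nen}[F]\arrow[r,"\partial"]\arrow[d]&K_0\M\arrow[r]\arrow[d,equal]&K_0\N\arrow[d,equal]\\
K_1^{\Gr}\M\arrow[r]&K_1^{\Gr}\N\arrow[r]&K_0^{\ob}[F]\arrow[r]&K_0\M\arrow[r]&K_0\N,
\end{tikzcd}
\]
where $\alpha[N]=[0,N,0]$ and $\partial[M,N,u]=[M_\top]-[M_\bot]$. The bottom row is exact by \cite[Corollary~1.9]{Gra16} and Theorem~\ref{thm:main}(b). By a diagram chase, it suffices to prove the following:
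\begin{enumerate}
\item[(i)] the image of $\partial$ is the kernel of $K_0\M\to K_0\N$;
\item[(ii)] the composite $K_1^{\Nen}\M\to K_0^{\Nen}[F]$ is zero;
\item[(iii)] the kernel of $\partial$ is contained in the image of $\alpha$.
\end{enumerate}

We use the criterion \cite[Lemma~4.1]{Gra16}, attributed there to Swan. It says that objects $U$ and $U'$ of an exact category have the same class in $K_0$ if and only if there are objects $V^0,V^1,V^2$ and short exact sequences
\[ V^0\oplus U\inj V^1\sur V^2,\qquad V^0\oplus U'\inj V^1\sur V^2. \]
Applied in $\N$, this gives (i). Statement (ii) follows from (R2) and the case $M_\top=M_\bot$ of Lemma~\ref{lem:vanish} below.

For (iii), work modulo the image of $\alpha$. By (R2), every object with $M_\top\cong M_\bot$ vanishes. This applies to the direct sum of any object with the object obtained by exchanging its top and bottom. Every element is therefore represented by a single object $X=(M,N,u)$. Suppose that $\partial[X]=0$. The criterion, applied in $\M$, and Lemma~\ref{lem:vanish} give an object $X'$ of class zero with first component $(V^0\oplus M_\bot,V^0\oplus M_\top)$. The two $\M$-entries of $X\oplus X'$ are isomorphic, so $[X]=[X\oplus X']$ vanishes modulo the image of $\alpha$.
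\end{proof}

\begin{lemma}\label{lem:vanish}
For $\epsilon\in\{\top,\bot\}$, let $M_\epsilon\xrightarrow{k_\epsilon}V\xrightarrow{l_\epsilon}W$ be short exact sequences in $\M$. Let $N$ be the binary complex $FV\rightrightarrows FW$ in degrees $0,-1$, with differentials $Fl_\epsilon$. Then $X=(M,N,Fk)$ has class zero in $K_0^{\Nen}[F]$.
\end{lemma}

\begin{proof}
Let $N'$ be the binary complex $FV\oplus FW\rightrightarrows FW$ in degrees $0,-1$, with $d_\epsilon(x,y)=Fl_\epsilon(x)-y$. Put $u'_\epsilon(x)=(x,Fl_\epsilon(x))$. Then $X'=(\Delta V,N',u')$ lies in $S[F]$. The map $k$ and the inclusion $N\subset N'$ give a short exact sequence
\[ X\inj X'\sur\Delta(W,FW,1). \]
The projection $N'\to FV$ gives another one:
\[ (0,\ \Delta(FW\xrightarrow{-1}FW),\ 0)\inj X'\sur\Delta(V,FV,1). \]
By (R1), $[X]=[X']=0$.
\end{proof}

\section{Higher multi-relative \texorpdfstring{$K$}{K}-groups}

An \emph{$r$-cube} $\X$ is a functor from the poset of subsets of $\{1,\dots,r\}$ to exact categories. The space $K[\X]=\tfib_JK\X(J)$ is obtained by taking homotopy fibers in all $r$ directions, in any order. Define an $(r+n)$-cube $\X\langle n\rangle$ by
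\[ \X\langle n\rangle(J)=\begin{cases}\X(J\cap\{1,\dots,r\})&\text{if }r+1,\dots,r+n\in J,\\0&\text{otherwise.}\end{cases} \]
Then $K[\X\langle n\rangle]\simeq\Omega^nK[\X]$, so
\begin{equation}\label{eq:loop}
K_n[\X]\cong K_0[\X\langle n\rangle].
\end{equation}

Since $B_0[F]$ and $C_0[F]$ are ordinary exact categories, we can apply them one direction at a time. The following notion lets us iterate them together with $S[F]$ and with the relations of Section~3.

\begin{definition}
A \emph{shape} $\Gamma$ consists of:
\begin{itemize}
\item a quiver whose vertices are labelled \emph{source} or \emph{target}, in which every arrow ends at a target vertex;
\item a set of $\mathbb Z$-linear relations between parallel paths;
\item a set of formal complexes. Their terms are finite direct sums of vertices, no vertex occurs twice in the same complex, and their differentials are matrices of integer multiples of arrows.
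\end{itemize}
For $F:\M\to\N$, an object of $\Gamma[F]$ assigns an object of $\M$ to each source vertex and an object of $\N$ to each target vertex, almost all of them zero. It assigns a map in $\N$ to each arrow, where $F$ is applied at source vertices. The relations must hold, and the formal complexes must become acyclic complexes in $\N$. Morphisms and short exact sequences are defined vertexwise.
\end{definition}

For example, $B_0$ is the shape with source vertices $\top,\bot$, target vertices $j\in\mathbb Z$, arrows $d_\epsilon:j\to j-1$ and $u_\epsilon:\epsilon\to0$, and formal complexes $\Cone(u_\top)$ and $\Cone(u_\bot)$. Similarly, $C_0$ and $S$ are shapes. Applying a shape to all edges in one direction turns an $r$-cube into an $(r-1)$-cube. We write $\Gamma_1\cdots\Gamma_r\X$ for the category obtained by applying $\Gamma_j$ in direction $j$ for every $j$. The next lemma justifies this.

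\begin{lemma}\label{lem:shapes}
The category $\Gamma[F]$ is an exact category in which split epimorphisms have kernels. A complex in it is acyclic if and only if it is acyclic at every vertex. The category $\Gamma_1\cdots\Gamma_r\X$ does not depend on the order in which the directions are treated.
\end{lemma}

\begin{proof}
First omit the acyclicity conditions. As $F$ is exact, the following can all be formed vertexwise: pushouts of admissible monomorphisms, pullbacks of admissible epimorphisms, kernels of split epimorphisms, and the cycles of a vertexwise acyclic complex. This gives the first two assertions in that case. The acyclicity conditions pass from any two terms of a short exact sequence to the third. So they are inherited by these pushouts, pullbacks and kernels, and also, by induction along the complex, by the cycles.

Using the second assertion and induction on $r$, we can describe an object of $\Gamma_1\cdots\Gamma_r\X$ as follows. For each tuple of vertices $a=(a_1,\dots,a_r)$, there is an object $X_a\in\X(J_a)$, where $J_a=\{j: a_j\text{ is a target vertex}\}$. Almost all $X_a$ are zero. For each arrow in one coordinate, from $a$ to $b$, there is a map $X_a\to X_b$ in $\X(J_b)$. Maps in different directions commute, and each line in direction $j$ is an object of $\Gamma_j$ applied to the corresponding edge of $\X$. This description is symmetric in the directions.
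\end{proof}

We call an object of $B_0^r\X=B_0\cdots B_0\X$ \emph{diagonal} if its top and bottom data agree in at least one direction.

\begin{theorem}\label{thm:cubes}
Let $\X$ be an $r$-cube of exact categories.
\begin{enumerate}
\item[(a)] There is a natural zigzag of homotopy equivalences between $K[\X]$ and the total homotopy fiber of the $r$-cube with vertices $K(D_1\cdots D_r\X)$, for $D_j\in\{B_0,C_0\}$, and with edges $\bot$.
\item[(b)] For every $n\geq0$, the group $K_n[\X]$ is naturally isomorphic to the quotient of $K_0(B_0^{r+n}\X\langle n\rangle)$ by the classes of the diagonal objects.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) by induction on $r$, the case $r=0$ being trivial. For $J\subset\{1,\dots,r-1\}$, let $F_J$ be the functor $\X(J)\to\X(J\cup\{r\})$. Since \eqref{eq:zigzag} is natural and homotopy fibers commute with each other,
\begin{align*}
K[\X]&\cong\tfib_JK[F_J]\\
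&\simeq\tfib_J\hofib\bigl(KB_0[F_J]\xrightarrow{\bot}KC_0[F_J]\bigr)\\
&\cong\hofib\bigl(K[B_0\X]\xrightarrow{\bot}K[C_0\X]\bigr).
\end{align*}
Here $B_0\X$ and $C_0\X$ are the $(r-1)$-cubes obtained by treating direction $r$. Now apply the inductive hypothesis to them, using its naturality for the map $\bot$.

For (b), we may take $n=0$ by \eqref{eq:loop}. In direction $j$, the edge $\bot_j$ has the section $\Delta_j$, and these functors commute with those in the other directions. So the long exact sequences of the successive homotopy fibers split, and (a) gives
\[ K_0[\X]\cong\bigcap_j\ker(\bot_j)\subset K_0(B_0^r\X). \]
The maps $\Delta_j\bot_j$ are commuting idempotents. The intersection of their kernels is therefore a complement to the sum of their images, and this sum is the subgroup generated by the diagonal objects.
\end{proof}

\begin{remark}
We have $B_0[0\to\N]=B^q\N$ and $C_0[0\to\N]=C^q\N$. For $r=0$, part (b) is therefore the presentation of \cite{Gra12}. For $r=1$, the group in (b) is the quotient of $K_0^{\ob}[(B^q)^nF]$ by the objects that are diagonal in one of the last $n$ directions. By Theorem~\ref{thm:main}(b), this is the corresponding quotient of $K_0^{\Gr}[(B^q)^nF]$, which is the definition of $K_n^{\Gr}[F]$. So the case $r=1$ recovers \cite[Theorem~4.3]{Tur25}, with fewer generators and without the relation coming from $p$.
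\end{remark}

It remains to bound the size of the generators. By Lemma~\ref{lem:shapes}, for each $j$ we can write $S^r\X=S[F_j]$, where $F_j$ is the exact functor obtained by applying $S$ in all directions other than $j$. By (R1)--(R3) \emph{in direction $j$} we mean these relations for $F_j$.

\begin{theorem}\label{thm:shortcubes}
For every $r$-cube $\X$ and every $n\geq0$, the group $K_n[\X]$ is naturally isomorphic to the quotient of $K_0(S^{r+n}\X\langle n\rangle)$ by the relations \textup{(R1)--(R3)} in each of the $r+n$ directions. Each generator is a diagram with at most $5^r3^n$ nonzero objects.
\end{theorem}

For $r=0$, this is a variant of the theorem of \cite{Koc26}, which uses ladder relations in place of \eqref{eq:Nen}. As in that paper, we shorten one direction at a time.

\begin{proof}
The shape $S$ has five vertices, and in the last $n$ directions its two source vertices carry zero objects. This gives the bound. For the isomorphism, we may take $n=0$ by \eqref{eq:loop}.

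The instances of each of (R1), (R2) and (R3) are the objects of $R[F]$ for a shape $R$. These are, respectively, a single sequence $N_1\oplus FV\inj N_0\sur N_{-1}$, a pair of such sequences on the same four objects, and Nenashev's $3\times3$ diagram. In each case, the relations form the image of a map $K_0R[F]\to K_0S[F]$ given by an integer combination of exact functors. These functors only relabel objects and arrows, insert zeros and form direct sums. When used in direction $j$, they act on each line in that direction separately. So in any other direction they commute with the inclusion $S\subset B_0$ and preserve diagonal objects. The same is true of $\Delta:C_0\to B_0$.

For $0\leq m\leq r$, let $L_m$ be the quotient of $K_0(S^mB_0^{r-m}\X)$ by (R1)--(R3) in the directions $j\leq m$ and by the objects diagonal in some direction $j>m$. By Theorem~\ref{thm:cubes}, $L_0\cong K_0[\X]$, while $L_r$ is the group in the statement. We show that inclusion induces an isomorphism $L_m\to L_{m-1}$ for $1\leq m\leq r$.

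Let $F'$ be the exact functor in direction $m$ obtained by applying $S$ in the directions $j<m$ and $B_0$ in the directions $j>m$. Let $F''$ run over the functors obtained in the same way, but with one $S$ replaced by one of the three shapes $R$, or with one $B_0$ replaced by $C_0$. Imposing the relations in direction $m$ first, we get
\begin{align*}
L_m&=\coker\Bigl(\bigoplus_{F''}K_0S[F'']\to K_0^{\Nen}[F']\Bigr),\\
L_{m-1}&=\coker\Bigl(\bigoplus_{F''}K_0B_0[F'']\to K_0^{\ob}[F']\Bigr).
\end{align*}
As noted above, these two maps are compatible with the inclusions $S\subset B_0$, and the second factors through $\bigoplus K_0^{\ob}[F'']$. By Theorem~\ref{thm:short}, the map $K_0^{\Nen}[F']\to K_0^{\ob}[F']$ is an isomorphism, and each map $K_0S[F'']\to K_0^{\ob}[F'']$ is surjective. The two images therefore correspond, and $L_m\cong L_{m-1}$.
\end{proof}

\end{document}
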